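\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\ca}{\mathrm{C}^*}

\begin{document}

\title[Nica tensor algebras and the Fock norm at infinity]
{The $\ca$-envelope of a Nica tensor algebra\\ and the Fock norm at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L08, 47L55, 46L05}
\keywords{C*-envelope, product system, Nica covariance, covariance algebra, Fock space}

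\begin{abstract}
Let $X$ be a compactly aligned product system over the positive cone of an
abelian, lattice ordered group. Dor-On and Katsoulis proved that the
$\ca$-envelope of the Nica tensor algebra of $X$ is co-universal for injective,
gauge-compatible, Nica-covariant representations, and that it is Sehnem's
covariance algebra. We give a short proof of this theorem from the definitions.
On vectors far out in Fock space, every polynomial in the creation operators and
their adjoints behaves like an analytic one. A single averaging inequality
therefore gives both the co-universal property and the complete isometry on the
tensor algebra. The proof needs neither Fowler's uniqueness theorem nor
Sehnem's, and it yields a formula for the norm of the $\ca$-envelope.
\end{abstract}

\maketitle

\section{Introduction}

The $\ca$-envelope of an operator algebra, introduced by Arveson \cite{Arv69}
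and shown to exist by Hamana \cite{Ham79}, is the smallest $\ca$-algebra that a
completely isometric copy of the algebra can generate. It is usually hard to
compute, but for the tensor algebra of a $\ca$-correspondence it is a familiar
object. Muhly and Solel \cite{MS98}, under restrictions on the correspondence,
and Katsoulis and Kribs \cite{KK06}, in general, identified it with the
Cuntz--Pimsner algebra of \cite{Pim97, Kat04}.

Our subject is the extension of that result to product systems, which is due to
Dor-On and Katsoulis \cite{DK20} and appears below as Theorem~\ref{T:main}. It
concerns a compactly aligned product system $X$, with coefficients in $\A$, over
an abelian, lattice ordered group $(G,P)$. It says that the $\ca$-envelope of
the Nica tensor algebra $\NT_X^+$, the co-universal algebra $\NO_X^r$ of
Carlsen, Larsen, Sims and Vittadello \cite{CLSV11}, and Sehnem's covariance
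algebra $\A\times_X P$ \cite{Seh19} are the same. The existence of $\NO^r_X$ is
part of the assertion. We derive all of this from four short lemmas. Apart from
textbook facts on Hilbert modules and compact group actions, the only result we
quote is the existence of the $\ca$-envelope.

The original proof has two separate halves. The first shows that injective,
gauge-compatible, Nica-covariant representations are completely isometric on
$\NT_X^+$. This is done by tensoring with the regular representations of $P$ and
$G$ and applying Fowler's uniqueness theorem \cite[Theorem 7.2]{Fow02}. The
second half brings in $\A\times_X P$ through Sehnem's uniqueness theorem
\cite[Theorem 3.10]{Seh19}. Later work has gone far beyond abelian groups.
Dor-On, Kakariadis, Katsoulis, Laca and Li \cite{DKKLL22} treated right LCM
submonoids of groups by means of Fell bundles and an equivariant $\ca$-envelope,
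and Sehnem \cite{Seh22} computed the ordinary $\ca$-envelope for every submonoid
of a group. The latter paper also has a very simple replacement for the first
half, namely an averaging argument \cite[Proposition 3.1]{Seh22}. The shortest
earlier route to Theorem~\ref{T:main} that we know combines that argument with
the faithfulness of the Fock representation and with
\cite[Theorem 3.10 and Proposition 4.2]{Seh19}.

Our observation is that the averaging argument proves the second half as well.
The model is the unilateral shift $S$. If $t$ is a polynomial in $S$ and $S^*$,
and $\xi$ is a polynomial in $S$ alone, then $t\xi$ is again a polynomial in $S$
alone, provided that $\xi$ is divisible by a high power of $S$. For a product
system the same is true if $\xi$ lies far out in a certain decreasing net of
submodules $Y_F$ of Fock space. Now let $\pi$ be an equivariant quotient map
that is faithful on $\A$. Whenever $\xi$ and $t\xi$ are both analytic, averaging
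over the gauge action gives
\[
\|t\xi\|_2\le \|\pi(t)\|\,\|\xi\|_2 ,
\]
where $\|\cdot\|_2$ is the norm of Fock space. For analytic $t$ there is no
restriction on $\xi$, so $\|\pi(t)\|$ dominates the norm of $t$ on Fock space.
For arbitrary $t$ we find that $\|\pi(t)\|$ dominates the \emph{Fock norm at
infinity} $\|t\|_\partial$, the limit of the norms of $t$ on the submodules
$Y_F$. Since $\|\cdot\|_\partial$ is itself a $\ca$-seminorm, the theorem
follows at once.

Several of the ingredients are borrowed. The submodules $Y_F$ are Sehnem's
\cite{Seh19}, and they grew out of work of Sims and Yeend \cite{SY10}.
Lemma~\ref{L:fock} is Fowler's; we prove it by the usual triangularity argument
(compare \cite[Section 2]{DKKLL22}), shortened by the folklore trick of taking
powers. Computations like those of Lemma~\ref{L:far} are used in
\cite[Lemma 3.6]{Seh19} and \cite[Section 4]{Seh22} to control the fixed point
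algebra and the expectation onto it. The last part of Lemma~\ref{L:seminorm}
condenses \cite[Proposition 3.5]{Seh19}, and Lemma~\ref{L:average} is Sehnem's
averaging argument. The use of the gauge invariance of the Shilov ideal comes
from \cite{DK20}. What we add is to define the seminorm on the whole
Nica-Toeplitz algebra, instead of its fixed point algebra, and to apply the
averaging inequality to elements that are not analytic.

Section~\ref{S:prelim} fixes the definitions, Section~\ref{S:main} contains the
proof, and Section~\ref{S:examples} gives two examples and compares the argument
with the earlier ones.

\section{Preliminaries}\label{S:prelim}

Ideals are closed and two-sided, and square brackets denote closed linear span.
For Hilbert modules we refer to \cite{Lan95}.

\subsection{Operator algebras and $\ca$-envelopes}\label{Ss:envelope}

Let $\mathfrak A$ be a closed subalgebra of a $\ca$-algebra $\B$ which generates
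$\B$. An ideal of $\B$ is a \emph{boundary ideal} if its quotient map is
completely isometric on $\mathfrak A$. We use the existence of the
$\ca$-envelope in the following form (\cite{Ham79}; for non-unital algebras see
\cite[Proposition 4.3.5]{BLM04}): \emph{there is a largest boundary ideal,
called the Shilov ideal, and the quotient of $\B$ by it is the $\ca$-envelope
$\ca_e(\mathfrak A)$.}

\subsection{Product systems over lattice ordered groups}

Throughout, $G$ is a discrete, abelian, lattice ordered group with identity $e$
and positive cone $P$. Thus $g\le h$ means $g^{-1}h\in P$, and
$k(g\vee h)=kg\vee kh$ for all $g,h,k\in G$.

A \emph{product system} $X=(X_p)_{p\in P}$ consists of $\ca$-correspondences
over a $\ca$-algebra $\A=X_e$, with non-degenerate left actions $\phi_p$, and an
associative multiplication which induces isomorphisms of correspondences
$X_p\otimes_\A X_q\cong X_{pq}$. Multiplication by $X_e$ on either side is the
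module action. For $p\le r$, a compact operator $S\in\K(X_p)$ acts on $X_r$ by
$\iota_p^r(S)(xy)=(Sx)y$, where $x\in X_p$ and $y\in X_{p^{-1}r}$. We always
assume that $X$ is \emph{compactly aligned}, which means that
\[
S\vee T:=\iota_p^{p\vee q}(S)\,\iota_q^{p\vee q}(T)\in\K(X_{p\vee q})
\quad\text{for } S\in\K(X_p),\ T\in\K(X_q).
\]

\subsection{Nica-Toeplitz representations}

An \emph{isometric representation} $\psi$ of $X$ in a $\ca$-algebra is a family
of linear maps $\psi_p$ on $X_p$ such that $\psi_e$ is a $*$-homomorphism and
\[
\psi_p(x)\psi_q(y)=\psi_{pq}(xy),\qquad
\psi_p(x)^*\psi_p(x')=\psi_e(\langle x,x'\rangle)
\]
for $x,x'\in X_p$ and $y\in X_q$. It is \emph{injective} if $\psi_e$ is, and
then each $\psi_p$ is isometric. It induces $*$-homomorphisms $\psi^{(p)}$ on
$\K(X_p)$ by $\psi^{(p)}(\theta_{x,x'})=\psi_p(x)\psi_p(x')^*$, and it is
\emph{Nica-covariant} if $\psi^{(p)}(S)\psi^{(q)}(T)=\psi^{(p\vee q)}(S\vee T)$
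for all compact $S$ and $T$. Let $\T_X$ and $\NT_X$ be the universal
$\ca$-algebras for isometric and for Nica-covariant representations, and let
$\kappa\colon\T_X\to\NT_X$ be the quotient map. We write $\psi_*$ for the
$*$-homomorphism on $\NT_X$ induced by a Nica-covariant $\psi$.

The \emph{Fock representation} $l$ acts on $\F_X=\bigoplus_{r\in P}X_r$ by left
multiplication. It is injective. It is Nica-covariant because $l^{(p)}(S)$ acts
on $X_r$ as $\iota_p^r(S)$ when $p\le r$, and as zero otherwise. We may
therefore regard each $X_p$ as a closed subspace of $\NT_X$, with
$\langle x,x'\rangle=x^*x'$. If $q\le r$, then $X_r=[X_qX_{q^{-1}r}]$, and so
$X_q^*X_r\subseteq X_{q^{-1}r}$. For $x\in X_p$, $y\in X_q$ and $\xi\in X_r$,
the formula for the adjoint of a creation operator now reads
\begin{equation}\label{eq:fock}
l_*(xy^*)\xi=
\begin{cases}
xy^*\xi\in X_{pq^{-1}r} & \text{if } q\le r,\\
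0 & \text{otherwise.}
\end{cases}
\end{equation}

Consider the $\ca$-subalgebra $\K_p=[X_pX_p^*]$ of $\NT_X$. It acts faithfully
on $X_p$, because $kX_p=0$ forces $kk^*=0$. Hence
\begin{equation}\label{eq:Kp}
\|k\|=\sup\{\|kx\| : x\in X_p,\ \|x\|\le1\}\quad\text{for } k\in\K_p .
\end{equation}
Nica covariance will be used only through the inclusion
\begin{equation}\label{eq:nica}
\K_p\K_q\subseteq\K_{p\vee q}.
\end{equation}
Since $X_p=[\K_pX_p]$, it gives, with $s=p\vee q$,
\[
X_p^*X_q\subseteq[X_p^*\K_p\K_qX_q]\subseteq[X_p^*X_sX_s^*X_q]
\subseteq[X_{p^{-1}s}X_{q^{-1}s}^*].
\]
It follows that the \emph{polynomials}, by which we mean finite sums of elements
$xy^*$ with $x\in X_p$, $y\in X_q$ and $p,q\in P$, are dense in $\NT_X$.

\subsection{Gauge actions}\label{Ss:gauge}

The compact dual group $\hat G$ acts on $\T_X$ and on $\NT_X$ by
$\alpha_\gamma(x)=\gamma(p)x$ for $x\in X_p$. On Fock space this action is
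implemented by the unitaries $u_\gamma$ that multiply $X_r$ by $\gamma(r)$. The
average $E=\int\alpha_\gamma\,d\gamma$ is a conditional expectation onto the
fixed point algebra, and it kills $X_pX_q^*$ and $X_p^*X_q$ for $p\ne q$.

We recall that \emph{a gauge-invariant ideal $\I$ is generated by its fixed
points}. Indeed, the ideal $\I'\subseteq\I$ that they generate is invariant. For
$t\in\I$, the image of $t^*t$ modulo $\I'$ is positive and has average zero, so
it vanishes.

A Nica-covariant representation $\psi$ is \emph{gauge-compatible} if
$\psi_p(x)\mapsto\psi_p(x)\otimes p$ extends to a coaction of $G$ on
$\psi_*(\NT_X)$. Under the Fourier transform $\ca(G)\cong C(\hat G)$, this says
that $\alpha$ descends to $\psi_*(\NT_X)$, that is, that $\ker\psi_*$ is
gauge-invariant.

\section{The $\ca$-envelope of the Nica tensor algebra}\label{S:main}

We first describe the three algebras in the theorem. Let $\F_X^0$ be the linear
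span of the spaces $X_p$ in $\NT_X$. This is a subalgebra, whose elements we
call \emph{analytic}, and its closure is the \emph{Nica tensor algebra}
$\NT_X^+$. For $\xi=\sum_p\xi_p$ with $\xi_p\in X_p$ we have
\begin{equation}\label{eq:inner}
E(\xi^*\xi)=\sum_p\langle\xi_p,\xi_p\rangle\in\A .
\end{equation}
So we may also regard $\F_X^0$ as the space of finitely supported vectors in
$\F_X$, whose norm is $\|\xi\|_2=\|E(\xi^*\xi)\|^{1/2}$. There are then two ways
to apply $t\in\NT_X$ to $\xi\in\F^0_X$: the product $t\xi$ in $\NT_X$, and the
vector $l_*(t)\xi$ in $\F_X$. They agree when $t$ is analytic.

The \emph{co-universal algebra} $\NO_X^r$ of \cite{CLSV11} is generated by an
injective, gauge-compatible, Nica-covariant representation $j$ such that $j_*$
factors through $\psi_*$ for every other such representation $\psi$. Call an
ideal $\I$ of $\NT_X$ \emph{admissible} if it is gauge-invariant and
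$\I\cap\A=0$. The admissible ideals are exactly the kernels of these maps
$\psi_*$. Thus $\NO_X^r$ exists precisely when there is a largest admissible
ideal, and it is then the quotient by that ideal.

To define Sehnem's algebra, let $F\subseteq G$ be finite and put
\[
Y_{F,r}=\{\xi\in X_r:\ \xi X_{r^{-1}(r\vee g)}=0
\text{ for all } g\in F \text{ with } g\nleq r\}.
\]
Let $Y_F\subseteq\F_X^0$ be the algebraic sum of the $Y_{F,r}$ over $r\in P$.
These $\A$-bimodules decrease as $F$ increases. For $t\in\NT_X$ set
\[
\|t\|_F=\sup\{\|l_*(t)\xi\|_2:\xi\in Y_F,\ \|\xi\|_2\le1\},\qquad
\|t\|_\partial=\inf_F\|t\|_F=\lim_F\|t\|_F .
\]
By \cite[Definition 3.2]{Seh19}, the \emph{covariance algebra} $\A\times_XP$ is
the quotient of $\T_X$ by the ideal generated by
\begin{equation}\label{eq:Je}
J_e=\{b\in\T_X: b=E(b),\ \|\kappa(b)\|_\partial=0\}.
\end{equation}
Only the notation differs from that of \cite{Seh19}. There $Y_{F,r}$ appears as
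$X_rI$, where $I$ is the intersection of the ideals $\ker\phi_{r^{-1}s}$ over
all $g\in F$ with $g\nleq r$ and all $s\ge r\vee g$. As
$\ker\phi_u\subseteq\ker\phi_{uv}$, only $s=r\vee g$ matters. Moreover
$\xi\in X_rI$ if and only if $\langle\xi,\xi\rangle\in I$, and
$\langle\xi,\xi\rangle\in\ker\phi_u$ if and only if $\xi X_u=0$.

\begin{lemma}\label{L:fock}
The representation $l_*$ of $\NT_X$ is faithful.
\end{lemma}

\begin{proof}
Its kernel is gauge-invariant, so it suffices to show that $l_*$ is isometric on
the fixed point algebra. By the density of the polynomials, that algebra is the
closure of the union of the spaces $\B_D=\sum_{p\in D}\K_p$, where
$D\subseteq P$ is finite and closed under $\vee$. Each $\B_D$ is a $*$-algebra,
by \eqref{eq:nica}.

List $D$ as $p_1,\dots,p_m$ so that $p_i\le p_j$ implies $i\le j$, and let
$c=k_1+\dots+k_m$ with $k_i\in\K_{p_i}$. By \eqref{eq:fock}, $l_*(k_i)$ vanishes
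on $X_{p_j}$ for $i>j$. Restricting $l_*(c)$ to $X_{p_j}$ and using
\eqref{eq:Kp}, we get
\[
\|k_j\|\le\|l_*(c)\|+\sum_{i<j}\|k_i\|.
\]
Hence $\|k_j\|\le2^{j-1}\|l_*(c)\|$, and $\|c\|\le2^m\|l_*(c)\|$ for all
$c\in\B_D$. Applied to $(c^*c)^n$ this gives
$\|c\|^{2n}\le2^m\|l_*(c)\|^{2n}$ for every $n$, so $\|c\|\le\|l_*(c)\|$.
\end{proof}

The next lemma says that, far out in Fock space, every polynomial acts as if it
were analytic.

\begin{lemma}\label{L:far}
For every polynomial $t$ and finite set $F\subseteq G$ there is a finite set
$F'\subseteq G$ such that
\[
t\xi=l_*(t)\xi\in Y_F\quad\text{for all } \xi\in Y_{F'}.
\]
\end{lemma}

\begin{proof}
Since $F'$ may be enlarged at will, we can assume that $t=xy^*$ with $x\in X_p$
and $y\in X_q$. Put $F'=\{q\}\cup qp^{-1}F$ and let $\xi\in Y_{F',r}$.

Suppose that $q\le r$. By \eqref{eq:fock}, $t\xi=l_*(t)\xi\in X_s$, where
$s=pq^{-1}r$. If $g\in F$ and $g\nleq s$, then $g'=qp^{-1}g\in F'$ satisfies
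$g'\nleq r$ and $s^{-1}(s\vee g)=r^{-1}(r\vee g')$. Therefore
$t\xi X_{s^{-1}(s\vee g)}=0$, and so $t\xi\in Y_{F,s}$.

Suppose that $q\nleq r$. Then $l_*(t)\xi=0$, and it is enough to show that
$z=y^*\xi$ is zero. Put $u=r^{-1}(r\vee q)$. As $q\in F'$ we have $\xi X_u=0$,
and hence
\[
\xi\xi^*X_{r\vee q}\subseteq[\xi\xi^*X_rX_u]\subseteq[\xi X_u]=0 .
\]
So $k=yy^*\xi\xi^*$ annihilates $X_{r\vee q}$. But $k\in\K_{r\vee q}$ by
\eqref{eq:nica}, so $k=0$ by \eqref{eq:Kp}. Thus $z^*zz^*=\xi^*ky=0$, and $z=0$.
\end{proof}

\begin{lemma}\label{L:seminorm}
The function $\|\cdot\|_\partial$ is a gauge-invariant $\ca$-seminorm on
$\NT_X$, and $\|a\|_\partial=\|a\|$ for all $a\in\A$.
\end{lemma}

\begin{proof}
It is a limit of seminorms dominated by the norm, and it is gauge-invariant
because $u_\gamma Y_F=Y_F$. With $t$, $F$ and $F'$ as in Lemma~\ref{L:far}, we
have $\|t't\|_{F'}\le\|t'\|_F\|t\|_{F'}$ for all $t'\in\NT_X$. Letting first
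$F'$ and then $F$ increase gives
$\|t't\|_\partial\le\|t'\|_\partial\|t\|_\partial$, and by continuity this holds
for all $t\in\NT_X$. The Cauchy--Schwarz inequality gives
$\|t\|_F^2\le\|t^*t\|_F$. Therefore
\[
\|t\|_\partial^2\le\|t^*t\|_\partial\le\|t^*\|_\partial\|t\|_\partial .
\]
Exchanging $t$ and $t^*$, we obtain $\|t^*\|_\partial=\|t\|_\partial$ and the
$\ca$-identity.

For the last claim it suffices to show that $\A$ acts faithfully, and hence
isometrically, on each Hilbert module $\overline{Y_F}$. Let $0\ne a\in\A$. The
joins $e\vee g_1\vee\dots\vee g_n$, with $n\ge0$ and $g_i\in F$, form a finite
subset of $P$. Since $aX_e\ne0$, we can choose $r$ maximal in this set subject
to $aX_r\ne0$. If $g\in F$ and $g\nleq r$, then maximality gives
\[
aX_rX_{r^{-1}(r\vee g)}\subseteq aX_{r\vee g}=0 .
\]
Thus $aX_r\subseteq Y_F$. As $a^*aX_r\neq0$, the element $a^*$ acts
non-trivially on $Y_F$.
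\end{proof}

In the last lemma, a column $\xi$ of $n$ analytic elements is given its norm in
$\F_X^{\,n}$. By \eqref{eq:inner}, this is again
$\|\xi\|_2=\|E(\xi^*\xi)\|^{1/2}$.

\begin{lemma}\label{L:average}
Let $\pi$ be the quotient map of $\NT_X$ by an admissible ideal, and let
$t\in M_n(\NT_X)$. If $\xi$ and $t\xi$ are both columns of analytic elements,
then
\[
\|t\xi\|_2\le\|\pi(t)\|\,\|\xi\|_2 .
\]
\end{lemma}

\begin{proof}
Put $\eta=t\xi$. Then $\pi(\eta^*\eta)\le\|\pi(t)\|^2\,\pi(\xi^*\xi)$. Averaging
over the gauge action on the quotient, we get
\[
0\le \pi(E(\eta^*\eta))\le\|\pi(t)\|^2\,\pi(E(\xi^*\xi)).
\]
Both $E(\eta^*\eta)$ and $E(\xi^*\xi)$ lie in $\A$, where $\pi$ is isometric.
\end{proof}

\begin{theorem}[Dor-On and Katsoulis]\label{T:main}
Let $X$ be a compactly aligned product system, with coefficients in $\A$, over
the positive cone $P$ of an abelian, lattice ordered group. Then the
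co-universal algebra $\NO_X^r$ exists, and there are $*$-isomorphisms
\[
\ca_e(\NT_X^+)\cong\NO_X^r\cong\A\times_XP
\]
which match the canonical copies of $X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:seminorm}, $\J=\{t\in\NT_X:\|t\|_\partial=0\}$ is an admissible
ideal. We show that each of the three algebras is $\NT_X/\J$.

\emph{The co-universal algebra.} Let $\I$ be an admissible ideal, with quotient
map $\pi$, and let $t$ be a polynomial. Lemma~\ref{L:far} gives a finite set
$F'$ such that $l_*(t)\xi=t\xi$ is analytic for all $\xi\in Y_{F'}$. By
Lemma~\ref{L:average},
\[
\|t\|_\partial\le\|t\|_{F'}\le\|\pi(t)\|.
\]
By continuity $\|t\|_\partial\le\|\pi(t)\|$ on all of $\NT_X$, so
$\I\subseteq\J$. Hence $\J$ is the largest admissible ideal, and
$\NO_X^r=\NT_X/\J$.

\emph{The $\ca$-envelope.} Now let $\pi$ be the quotient map by $\J$, and let
$t\in M_n(\F_X^0)$. Then $l_*(t)\xi=t\xi$ is analytic for \emph{every} analytic
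column $\xi$. By Lemmas~\ref{L:fock} and~\ref{L:average},
\[
\|t\|=\|l_*(t)\|\le\|\pi(t)\|.
\]
So $\J$ is a boundary ideal for $\NT_X^+$, and it is contained in the Shilov
ideal $\mathcal S$. On the other hand, $\mathcal S$ is admissible. It meets
$\A\subseteq\NT_X^+$ trivially, and it is gauge-invariant because each
$\alpha_\gamma$ maps $\NT_X^+$ onto itself and so permutes the boundary ideals.
Thus $\mathcal S=\J$ by the previous step, and $\ca_e(\NT_X^+)=\NT_X/\J$.

\emph{The covariance algebra.} The ideal $\kappa^{-1}(\J)$ of $\T_X$ is
gauge-invariant, so it is generated by its fixed points. By \eqref{eq:Je}, these
are exactly the elements of $J_e$. Hence
$\A\times_XP=\T_X/\kappa^{-1}(\J)\cong\NT_X/\J$.
\end{proof}

The proof also computes the norm of the $\ca$-envelope, and it recovers the two
properties of $\A\times_XP$ that are quoted from \cite{Seh19} in \cite{DK20}.

\begin{corollary}\label{C:norm}
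For $X$ as in Theorem~\ref{T:main}, the following hold.
\begin{enumerate}
\item[\textup{(i)}] The image of $t\in\NT_X$ in $\ca_e(\NT_X^+)$ has norm
$\lim_F\|t\|_F$.
\item[\textup{(ii)}] The algebra $\A$ embeds in $\A\times_XP$, and a
representation of $\A\times_XP$ that is faithful on $\A$ is faithful on the
fixed point algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
A $\ca$-seminorm on a $\ca$-algebra is the norm of the quotient by its kernel,
which gives (i). For (ii), we know that $\J\cap\A=0$. If $\I$ is the kernel of
the given representation, then $\bigcap_\gamma\alpha_\gamma(\I)$ is
gauge-invariant and meets $\A$ trivially. It is therefore zero, by the
maximality of $\J$, and it contains every fixed point of $\I$.
\end{proof}

\section{Examples and comparisons}\label{S:examples}

\begin{example}
Suppose that every left action $\phi_p$ is injective. Then $Y_{F,r}=X_r$ if $r$
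is an upper bound for $F$, and $Y_{F,r}=0$ otherwise. So the norm of the
$\ca$-envelope is
\[
\|t\|_\partial=\inf_{p\in P}\big\|\,l_*(t)|_{\bigoplus_{r\ge p}X_r}\big\|.
\]
For $P=\mathbb N$ and $X_p=\mathbb C$ this is the essential norm on the Toeplitz
algebra, and we recover $C(\mathbb T)$ as the $\ca$-envelope of the disc
algebra.
\end{example}

\begin{example}
Let $P=\mathbb N$, with no assumption on the correspondence $X_1$. For
$F=\{1,\dots,n\}$ we have
\[
\overline{Y_F}=\bigoplus_{r<n}X_r\ker\phi_1\ \oplus\ \bigoplus_{r\ge n}X_r .
\]
The summands $X_r\ker\phi_1$ survive in the limit. They keep $\A$ faithfully
represented when $\phi_1$ has a kernel, a difficulty which \cite{KK06} meets by
adding a tail to the correspondence.
\end{example}

\begin{remark}
In \cite{Seh19} the seminorms $\|\cdot\|_F$ are defined only on the fixed point
algebra. One then has to prove separately that the ideal generated by $J_e$ has
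no new fixed points, that the quotient carries a coaction, that it is
Nica-covariant, and that its injective representations are faithful on the fixed
point algebra. Here the first three facts are automatic, since $\J$ is the
kernel of an invariant $\ca$-seminorm on $\NT_X$. The fourth is not needed,
since the co-universal property comes from the same inequality as the complete
isometry. From Fowler's theory we need only Lemma~\ref{L:fock}, and no auxiliary
representations are constructed.

We have used the dual group $\hat G$ throughout, in particular to see that the
Shilov ideal is gauge-invariant. We do not claim a new proof of the results of
\cite{DKKLL22, Seh22} for non-abelian groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arv69}
W. Arveson, \emph{Subalgebras of $\ca$-algebras}, Acta Math. \textbf{123}
(1969), 141--224.

\bibitem{BLM04}
D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an
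operator space approach}, Oxford University Press, 2004.

\bibitem{CLSV11}
T. M. Carlsen, N. S. Larsen, A. Sims and S. T. Vittadello, \emph{Co-universal
algebras associated to product systems, and gauge-invariant uniqueness
theorems}, Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 563--600.

\bibitem{DKKLL22}
A. Dor-On, E. T. A. Kakariadis, E. Katsoulis, M. Laca and X. Li,
\emph{$\ca$-envelopes for operator algebras with a coaction and co-universal
$\ca$-algebras for product systems}, Adv. Math. \textbf{400} (2022), 108286;
arXiv:2012.12435.

\bibitem{DK20}
A. Dor-On and E. Katsoulis, \emph{Tensor algebras of product systems and their
$\ca$-envelopes}, J. Funct. Anal. \textbf{278} (2020), 108416;
arXiv:1801.07296.

\bibitem{Fow02}
N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J.
Math. \textbf{204} (2002), 335--375.

\bibitem{Ham79}
M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst.
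Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{KK06}
E. G. Katsoulis and D. W. Kribs, \emph{Tensor algebras of $\ca$-correspondences
and their $\ca$-envelopes}, J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{Kat04}
T. Katsura, \emph{On $\ca$-algebras associated with $\ca$-correspondences}, J.
Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Lan95}
E. C. Lance, \emph{Hilbert $\ca$-modules}, London Math. Soc. Lecture Note Ser.
\textbf{210}, Cambridge University Press, 1995.

\bibitem{MS98}
P. S. Muhly and B. Solel, \emph{Tensor algebras over $\ca$-correspondences:
representations, dilations, and $\ca$-envelopes}, J. Funct. Anal. \textbf{158}
(1998), 389--457.

\bibitem{Pim97}
M. V. Pimsner, \emph{A class of $\ca$-algebras generalizing both Cuntz--Krieger
algebras and crossed products by $\mathbb Z$}, Fields Inst. Commun.
\textbf{12} (1997), 189--212.

\bibitem{Seh19}
C. F. Sehnem, \emph{On $\ca$-algebras associated to product systems}, J. Funct.
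Anal. \textbf{277} (2019), 558--593; arXiv:1804.10546.

\bibitem{Seh22}
C. F. Sehnem, \emph{$\ca$-envelopes of tensor algebras of product systems}, J.
Funct. Anal. \textbf{283} (2022), 109707; arXiv:2110.08734.

\bibitem{SY10}
A. Sims and T. Yeend, \emph{$\ca$-algebras associated to product systems of
Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\end{thebibliography}

\end{document}
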